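# The numerical index of $L_p$: dependence on the dimension, narrow operators, and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín and Payá asked whether $n(\ell_p)=n(\ell_p^2)$. We settle the remaining, complex, case: equality fails for every $1<p<\infty$, $p\ne2$. We compute the numerical index of real atomless $L_p$ exactly when it is restricted to compact or narrow operators. Over both fields, we find the sharp asymptotics of $n(L_p)$ as $p\to1,2,\infty$.

## 1. Introduction

Let $1<p<\infty$ and $q=p/(p-1)$. Write $Jz=|z|^{p-2}z$ and $\langle f,g\rangle=\int f\bar g$. For an operator $T$ on $X=L_p(\mu)$, put
$$\Phi_T(z)=\langle Tz,Jz\rangle,\qquad v(T)=\sup_{\|z\|=1}|\Phi_T(z)|,\qquad n(X)=\inf_{\|T\|=1}v(T).$$
Here $v(T)$ is the numerical radius and $n(X)$ the numerical index. Computing $n(L_p)$ is a problem as old as the subject [4].

Let $n_{\mathbb K}(p,m)$ be the index of $\ell_p^m$ over $\mathbb K$. It is nonincreasing in $m$, and every infinite-dimensional $L_p(\mu)$ has index $n_{\mathbb K}(p)=n_{\mathbb K}(p,\infty):=\inf_m n_{\mathbb K}(p,m)$; see [5] and [10, Proposition 6.1]. Set
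$$M_p=\max_{0\le s\le1}\frac{|s-s^{p-1}|}{1+s^p},\qquad \kappa_p=\max_{s>0}\frac{s}{1+s^p}=p^{-1/p}q^{-1/q}.$$
All these quantities are invariant under $p\leftrightarrow q$.

### Previous results

- The best general lower bounds I know of are $n_{\mathbb C}(p)\ge1/e$, valid for every complex Banach space (Bohnenblust–Karlin, see [4]), and $n_{\mathbb R}(p)\ge\kappa_pM_p/6$ (Martín–Merí–Popov [9]). Neither tends to $1$ as $p\to\infty$.
- It was conjectured in [9] that $n_{\mathbb R}(p)=M_p$ and $n_{\mathbb C}(p)=\kappa_p$. Chiclana [2] proved $n_{\mathbb R}(p,2)=M_p$. For $p\neq2$, Colbrook [3] proved $n_{\mathbb R}(p,3)<M_p$, and Perelmuter [11] proved $n_{\mathbb C}(p,2)<\kappa_p$.
- Problem 4 of [7] asks whether $n(\ell_p)=n(\ell_p^2)$. By [2, 3], the real answer is no. Perelmuter's example is two-dimensional and leaves the complex case open.
- Let $\mu$ be finite and atomless. An operator $T$ is *narrow* if for every measurable $A$ and $\varepsilon>0$ there is $r$ with $r^2=1_A$, $\int r=0$ and $\|Tr\|<\varepsilon$. Compact operators are narrow. For real narrow $T$, [9] gives $v(T)\ge\|T\|\max_{\tau>0}(\kappa_p\tau^{p-1}-\tau)/(1+\tau^p)$, without determining the best constant.

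### New results

**Theorem A.**

(i) For every $1<p<\infty$, $p\ne2$, we have $n_{\mathbb C}(p)\le n_{\mathbb C}(p,4)<n_{\mathbb C}(p,2)$.

(ii) As $p\to\infty$, uniformly in $2\le m\le\infty$,
$$n_{\mathbb C}(p,m)=1-\frac{\log p+\log\min\{m,\sqrt{p/\log p}\}}{p}+O(1/p).$$

So for large $p$, the equality $n_{\mathbb C}(p,m)=n_{\mathbb C}(p)$ forces $m\ge c\sqrt{p/\log p}$, with $c>0$ absolute.

**Theorem B.** Let $\mu\ne0$ be finite and atomless. Every narrow operator on real $L_p(\mu)$ satisfies $v(T)\ge M_p\|T\|$, and a rank-two operator attains equality.

Thus the real conjecture of [9] holds exactly for narrow, and for compact, operators. By [3], neither class determines $n(L_p(\mu))$ when $p\ne2$.

**Theorem C.** For $p>2$, let $\beta_p=1+(1-2/p)(2/p)^{2/(p-2)}$. Then
$$n_{\mathbb R}(p)\ge\kappa_pM_p,\qquad n_{\mathbb C}(p)\ge\kappa_p\beta_p^{-1/q}>0.44 .$$

**Theorem D.** Let $\gamma=\max_{0<s\le1}s\log(1/s)/(1+s^2)\approx0.331$. As $p\to2$,
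$$n_{\mathbb R}(p)=\gamma|p-2|+O(|p-2|^2),\qquad n_{\mathbb C}(p)=\frac12-\frac{|p-2|}{8e}+o(|p-2|).$$
As $p\to\infty$,
$$n_{\mathbb R}(p)=1-\frac{\log(2ep)}p+O\Big(\frac{\log^2p}{p^2}\Big),\qquad n_{\mathbb C}(p)=1-\frac{3\log p-\log\log p}{2p}+O\Big(\frac1p\Big).$$

Duality gives the behaviour as $p\to1$. In particular, both indices tend to $1$ at the endpoints, and Hilbert space is a strict local *maximum* of the complex index. We do not determine $n_{\mathbb K}(p)$ at a fixed $p\neq2$.

### Method

Cabezas and Peralta [1] bound the index of a JB$^*$-triple from above using a square-zero element $b$. Its supports $l,r$ are orthogonal, and each state satisfies $|\varphi(b)|^2\le\|b\|^2\varphi(l)\varphi(r)$. So a state detects $b$ only by splitting its mass. A similar estimate holds in $L_p$. If $N$ maps the first summand of an $\ell_p$-sum into the second and kills the second, then
$$|\Phi_N(z_1,z_2)|\le\|N\|\,\|z_1\|\,\|z_2\|^{p-1}.\tag{1}$$
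All our upper bounds are built from square-zero operators. The lower bounds use random test vectors and analytic discs.

**Conventions.** By duality we assume $p>2$ unless stated otherwise, and write $M=M_p$. For lower bounds it suffices to treat a norm-one matrix $T$ on $\ell_p^m$, and we write $v=v(T)$. We fix a *norming pair*: unit vectors $x,u$ with $Tx=u$. The functional $z\mapsto\langle Tz,Ju\rangle$ norms $x$, so by smoothness
$$\langle Tz,Ju\rangle=\langle z,Jx\rangle\quad\text{for all }z.\tag{2}$$

## 2. Square-zero coupling: proof of Theorem A(i)

Let $\Pi(T)=\{\Phi_T(z):\|z\|=1,\ |\Phi_T(z)|=v(T)\}$.

**Lemma 1.** If $T$ has norm one on complex $\ell_p^m$ and $\Pi(T)$ is finite, then $n_{\mathbb C}(p,2m)<v(T)$.

*Proof.* Since $v>0$, there is $\omega$ in the unit circle $\mathbb T$ with $\Pi(T)\cap\omega\Pi(T)=\emptyset$. On $\ell_p^m\oplus_p\ell_p^m$ put
$$S=T\oplus\omega T,\qquad N(z_1,z_2)=(0,\omega Tz_1).$$
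On the unit sphere, $|\Phi_S(z)|=|\Phi_T(z_1)+\omega\Phi_T(z_2)|\le v$. By the choice of $\omega$, equality forces $z_1=0$ or $z_2=0$, and then $\Phi_N(z)=0$ by (1).

Hence $\max|\Phi_S|<v$ on the compact part of the sphere where $|\Phi_N|\ge v/4$. It follows that $v(S+\varepsilon N)\le v(1+\varepsilon/4)$ for small $\varepsilon>0$. Testing on $(x,x)$ gives
$$\|S+\varepsilon N\|\ge\Big(\frac{1+(1+\varepsilon)^p}2\Big)^{1/p}\ge1+\frac\varepsilon2.\qquad\square$$

**Lemma 2.** Let $T=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ act on complex $\ell_p^2$, with $b\ne0$ and $(a,c,d)\ne(0,0,0)$. Then $\Pi(T)$ is finite.

*Proof.* Up to a scalar, a vector with two nonzero coordinates is $z=(e^{s/p},\zeta e^{-s/p})$ with $s\in\mathbb R$ and $\zeta\in\mathbb T$. Put $\eta=1-2/p\in(0,1)$ and
$$P=ae^s+de^{-s},\quad B=be^{\eta s},\quad C=ce^{-\eta s},\quad R=v(e^s+e^{-s}).$$
The inequality $|\Phi_T(z)|\le v\|z\|^p$ reads
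$$|P+B\zeta+C\bar\zeta|\le R.\tag{3}$$
We show that equality holds for only finitely many $(s,\zeta)$. Aligning $b\zeta$ with $a$ and letting $s\to\infty$ gives $|a|<v$. We use the fact that a linear combination of real exponentials $e^{\lambda s}$ has finitely many real zeros unless it vanishes identically.

*Case $c=0$.* Here (3) says $|P|+|B|\le R$. Equality implies $|P|^2-(R-|B|)^2=0$. This fails for large $s$, so it holds for only finitely many $s$.

If $P(s)\ne0$, at most one $\zeta$ gives equality in (3). Suppose equality holds at $s_0$ and $P(s_0)=0$. The smooth function $R-|B|\ge|P|$ then vanishes to second order at $s_0$. So $P'(s_0)=0$, whence $a=d=0$, which is excluded.

*Case $c\ne0$.* On $\mathbb T$ we have $|P+B\zeta+C\bar\zeta|^2-R^2=\zeta^{-2}Q_s(\zeta)$, where
$$Q_s(\zeta)=k_2\zeta^4+k_1\zeta^3+k_0\zeta^2+\bar k_1\zeta+\bar k_2,$$
$$k_2=b\bar c\neq0,\qquad k_1=B\bar P+P\bar C,\qquad k_0=|P|^2+|B|^2+|C|^2-R^2.$$
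By (3), every root of $Q_s$ on $\mathbb T$ is multiple. The discriminant of $Q_s$ is a linear combination of real exponentials. It therefore suffices to show that $Q_s$ has no multiple root for large $s$.

As $s\to\infty$, we have $|k_0|\sim(v^2-|a|^2)e^{2s}$. Also $|k_1|\sim|ab|e^{(1+\eta)s}$ if $a\ne0$, and $k_1\to0$ if $a=0$. So for large $s$ the coefficient $k_0$ dominates, and $Q_s$ has no root on $\mathbb T$.

The roots are invariant under $\alpha\mapsto1/\bar\alpha$. A multiple root would thus give $Q_s=k_2(\zeta-\alpha)^2(\zeta-1/\bar\alpha)^2$. Comparing coefficients yields
$$|k_1|^2=4|k_2||k_0|-8|k_2|^2.$$
This is impossible for large $s$, because $|k_1|^2/|k_0|$ tends to $\infty$ or to $0$. $\square$

Now take a norm-one $T$ with $v(T)=n_{\mathbb C}(p,2)$. By Perelmuter's theorem, $v(T)<\kappa_p$. Norm-one diagonal matrices have radius $1$, and off-diagonal matrix units have radius $\kappa_p$. So, after possibly swapping the coordinates, Lemma 2 applies. Lemma 1 then proves Theorem A(i). $\square$

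## 3. Random test vectors: proof of Theorem B

If a finitely valued random vector $Z$ has independent coordinates, then
$$\mathbb E\Phi_T(Z)=\langle T\mathbb EZ,\mathbb EJZ\rangle+\sum_jT_{jj}\big(\mathbb E|Z_j|^p-\mathbb EZ_j\,\overline{\mathbb EJZ_j}\big).\tag{4}$$

For the rest of this section the scalars are real. Fix $t\in(0,1)$ with $t-t^{p-1}=M(1+t^p)$. By homogeneity,
$$bJa-aJb\le M(|a|^p+|b|^p),\quad\text{with equality if }b=ta\text{ or }b=-a/t.\tag{5}$$
For real numbers $x,u$ put
$$g(x,u)=u^2-x^2+(t^{-1}-t)xu=(u/t-x)(x+tu)=(u-tx)(u+x/t).$$
Define random variables $Z=Z(x,u)$ and $W=W(x,u)$ as follows.

- If $g>0$, then $x$ lies between $u/t$ and $-tu$. Let $Z$ take these two values with mean $x$, and let $W=u$.
- If $g\le0$, then $u$ lies between $tx$ and $-x/t$. Let $W$ take these two values with $\mathbb EJW=Ju$, and let $Z=x$.

In both cases $\mathbb EZ=x$, $\mathbb EJW=Ju$, and $(a,b)=(Z,W)$ gives equality in (5). Taking expectations in that equality, we get in both cases
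$$u\,\mathbb EJZ+Jx\,\mathbb EW=M\,\mathbb E(|Z|^p+|W|^p)+xJu+uJx.\tag{6}$$

**Proposition 3.** For $1<p<\infty$, every real matrix with zero diagonal satisfies $v(T)\ge M_p\|T\|$ on $\ell_p^m$.

*Proof.* The case $p=2$ is trivial, and transposition reduces the rest to $p>2$. Let $\|T\|=1$, with norming pair $x,u$. Replacing $T$ by $-T$ if necessary, assume $\langle x,Ju\rangle+\langle u,Jx\rangle\ge0$.

Let $Z$ and $W$ have independent coordinates distributed as $Z(x_j,u_j)$ and $W(x_j,u_j)$. By (4), (2) and (6),
$$\mathbb E\Phi_T(Z)+\mathbb E\Phi_T(W)=\langle u,\mathbb EJZ\rangle+\langle\mathbb EW,Jx\rangle\ge M\,\mathbb E(\|Z\|^p+\|W\|^p).$$
The left side is at most $v\,\mathbb E(\|Z\|^p+\|W\|^p)$. $\square$

*Proof of Theorem B.* Here $1<p<\infty$. Let $T$ be narrow and $\delta>0$. For a finite partition $\mathcal P$, let $T_{\mathcal P}$ be the compression of $T$ to the $\mathcal P$-simple functions by conditional expectation. Then $v(T_{\mathcal P})\le v(T)$, and $\|T_{\mathcal P}\|$ does not decrease under refinement. Choose $\mathcal P$ with $\|T_{\mathcal P}\|>\|T\|-\delta$.

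The diagonal entry at $A\in\mathcal P$ has modulus at most $\rho(A)=\|T1_A\|/\|1_A\|$. By narrowness, $A$ splits into halves $A^\pm$ with $\rho(A^\pm)\le2^{-1/q}\rho(A)+\varepsilon$, for any $\varepsilon>0$. After finitely many splittings all diagonal entries have modulus below $\delta$. Removing the diagonal and applying Proposition 3 gives $v(T)+\delta\ge M_p(\|T\|-2\delta)$. Let $\delta\to0$.

For sharpness, split the space into sets $A,B$ of equal measure, normalized to be $1$. The operator $Rz=(\int_Bz)1_A-(\int_Az)1_B$ has norm one, and
$$|\Phi_R(z)|\le\int_A\!\int_B|z(b)Jz(a)-z(a)Jz(b)|\,d\mu(b)\,d\mu(a)\le M_p\|z\|^p.\qquad\square$$

For later use, the equality case of (5) also gives
$$\Psi(x,u):=\mathbb E\big(uJZ-M|Z|^p\big)=\begin{cases}xJu+M|u|^p,&g(x,u)>0,\\ uJx-M|x|^p,&g(x,u)\le0.\end{cases}\tag{7}$$

## 4. Proof of Theorem C

**Real case.** As in [9], fix $\tau>0$ and put $w=\max(\tau|x|,|u|)$. The maximum of $\langle Ty,y'\rangle$ over $|y|\le w$, $|y'|\le w^{p-1}$ is at least $\tau$, and it is attained at extreme points. So there are disjointly supported $f,h$ with $|f+h|=w$ and
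$$\tau\le\langle T(f+h),J(f-h)\rangle=A+B,$$
where $A=\Phi_T(f)-\Phi_T(h)$ and $B=\langle Th,Jf\rangle-\langle Tf,Jh\rangle$. Now
$$\Phi_T(f\pm th)-\Phi_T(\pm tf+h)=(1-t^p)A\pm(t-t^{p-1})B.$$
Since $1-t^p\ge t-t^{p-1}$, we get $(t-t^{p-1})(|A|+|B|)\le v(1+t^p)\|w\|^p$. Hence $M\tau\le v(1+\tau^p)$. Optimizing $\tau$ gives $v\ge\kappa_pM$.

**Complex case.** The following discs are modelled on Lempert's stationary discs [8], in the explicit form known for complex ellipsoids [6]. Note that $\beta_p=1+\max_{0\le s\le1}(s^2-s^p)$.

**Lemma 4.** For $a,c\in\mathbb C$ there are $F,G$ in the disc algebra such that $F(0)=a$, $G(0)=\overline{Jc}$, $G(\zeta)=\zeta\overline{JF(\zeta)}$ on $\mathbb T$, and the mean of $|F|^p$ on $\mathbb T$ is at most $|a|^p+\beta_p|c|^p$.

*Proof.* If $a=c=0$, take $F=G=0$. If $|c|\le|a|$ and $a\ne0$, put $\alpha=\overline{J(c/a)}$ and
$$F=a(1+\bar\alpha\zeta)^{2/p},\qquad G=\overline{Ja}\,(\zeta+\alpha)(1+\bar\alpha\zeta)^{1-2/p}.$$
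The mean of $|F|^p$ is $|a|^p(1+|\alpha|^2)\le|a|^p+|c|^p$.

If $|c|>|a|$, put $\alpha=a/c$ and
$$F=c(\zeta+\alpha)(1+\bar\alpha\zeta)^{2/p-1},\qquad G=\overline{Jc}\,(1+\bar\alpha\zeta)^{2-2/p}.$$
The mean is $|c|^p(1+|\alpha|^2)\le|c|^p(\beta_p+|\alpha|^p)$. In both cases the boundary identity follows from $\zeta|1+\bar\alpha\zeta|^2=(\zeta+\alpha)(1+\bar\alpha\zeta)$. $\square$

Apply the lemma in each coordinate with $(a,c)=(\tau x_j,u_j)$. The analytic function $\sum_j(TF)_jG_j$ equals $\tau$ at $0$ and $\zeta\Phi_T(F(\zeta))$ on $\mathbb T$. The mean value property gives
$$\tau\le v(\tau^p+\beta_p).$$
Optimizing $\tau$ gives $v\ge\kappa_p\beta_p^{-1/q}$. The particular choice $\tau=(2/p)^{1/(p-2)}\in[e^{-1/2},1]$ shows that this bound is at least $\tau/(1+\tau^2)>0.44$. $\square$

## 5. Theorem D near $p=2$

Put $\varepsilon=p-2\downarrow0$. The case $p<2$ follows by duality.

### Real case

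We have $n_{\mathbb R}(p)\le M=\gamma\varepsilon+O(\varepsilon^2)$. So it suffices to prove
$$v\ge M\,\frac{1-3\varepsilon}{1+2M}.\tag{8}$$

Let $Z_\phi=Z(\cos\phi,\sin\phi)$. Let $H$ and $H_0>0$ be the means over $\phi\in[0,2\pi]$ of $\sin\phi\,\mathbb EJZ_\phi$ and $\mathbb E|Z_\phi|^p$. Since $g(u,-x)=-g(x,u)$, formula (7) gives $\Psi(u,-x)=-\Psi(x,u)$ whenever $g\neq0$. So $\Psi$ has mean zero on the circle, that is, $H=MH_0$.

Write the norming pair as $(x_j,u_j)=r_j(\cos\phi_j,\sin\phi_j)$ with $r_j\ge0$, and put $\rho=\|r\|^p$. For each $\theta$, let $Z^\pm$ have independent coordinates distributed as $r_jZ_{\pm(\phi_j-\theta)}$. Both vectors have mean $x\cos\theta+u\sin\theta$.

Average $\mathbb E\Phi_T(Z^+)-\mathbb E\Phi_T(Z^-)$ over $\theta$. The diagonal terms in (4) cancel, and the addition formulas give
$$2H\big(\langle Tx,r^\varepsilon u\rangle-\langle Tu,r^\varepsilon x\rangle\big)\le2vH_0\rho.\tag{9}$$

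If $|f|\le r$, then $|r^\varepsilon f-Jf|\le\varepsilon r^{p-1}$, so $|\langle Tf,r^\varepsilon f\rangle|\le(v+\varepsilon)\rho$. Taking $f=(x\pm u)/\sqrt2$ and subtracting,
$$\langle Tx,r^\varepsilon u\rangle+\langle Tu,r^\varepsilon x\rangle\le2(v+\varepsilon)\rho .$$
Together with (9) and $Tx=u$, this gives $2\langle u,r^\varepsilon u\rangle\le(v/M+2v+2\varepsilon)\rho$. On the other hand,
$$2\langle u,r^\varepsilon u\rangle=\rho+\langle u,r^\varepsilon u\rangle-\langle x,r^\varepsilon x\rangle\ge\rho+1-(1+\varepsilon\rho).$$
This proves (8).

### Complex case

Since $\kappa_p=\frac12+O(\varepsilon^2)$ and $\beta_p=1+\varepsilon/(2e)+O(\varepsilon^2)$, Theorem C gives the lower bound.

For the upper bound, let $\Gamma_k$ be the $k$-th roots of unity with uniform probability, and let $\omega$ denote the identity function on $\Gamma_k$. The space $X_k=\mathbb C\oplus_pL_p(\Gamma_k)$ is isometric to $\ell_p^{k+1}$. Fix $k\ge2$, $\delta=e^{-1/2}$ and $c=\sqrt{1-\delta^2}$. Put
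$$w=(c,\delta\omega),\qquad u=(0,1),\qquad Nz=\langle z,w\rangle u.$$
The vectors $u,w$ are orthonormal in $L_2$, so $N^2=0$. Also
$$\log\|N\|=\log\|w\|_q=-\tfrac\varepsilon2(c^2\log c+\delta^2\log\delta)+O(\varepsilon^2).$$

At $p=2$, the function $F(p,z)=|\Phi_N(z)|/\|z\|_p^p$ has maximum $\frac12$, attained exactly at the nonzero multiples of $z_\zeta=w+\zeta u$, $\zeta\in\mathbb T$. These vectors have no zero coordinate, so $\log F$ is smooth near them. Differentiation gives
$$\partial_p\log F(2,z_\zeta)=\tfrac12\int(|u|^2-|w|^2)\log|z_\zeta|=-\tfrac12c^2\log c+\frac{1-\delta^2}{2k}\log|\zeta^k-(-\delta)^k|.$$
The last term is at most $\delta^k$. By compactness, normalized maximizers of $F(p,\cdot)$ approach those of $F(2,\cdot)$ as $p\to2$. The mean value theorem now gives
$$\log\frac{2v(N)}{\|N\|}\le\varepsilon\big(\tfrac12\delta^2\log\delta+\delta^k\big)+o(\varepsilon)=\varepsilon\Big(-\frac1{4e}+\delta^k\Big)+o(\varepsilon).$$
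Divide by $\varepsilon$, let $\varepsilon\to0$, and then let $k\to\infty$. $\square$

## 6. Large $p$

Put $L=(\log p)/p$. Throughout this section $p$ exceeds an absolute constant, and all implied constants are absolute. We first control the diagonal terms in (4).

**Lemma 5.** Let $\|T\|=1$, with norming pair $x,u$. Suppose $u_j\ne0$, and put $d=T_{jj}$.

(a) $|d|\le\min\{1,|x_j/u_j|^{(p-2)/2}\}$.

(b) If $|x_j/u_j|^p\le p^2$, then $\operatorname{Re}(dx_j/u_j)\ge-4L$.

*Proof.* By convexity, $\Delta(a,h):=|a+h|^p-|a|^p-p\operatorname{Re}(h\overline{Ja})\ge0$. In the inequality $\|T(x+he_j)\|^p\le\|x+he_j\|^p$, the constant terms cancel, and so do the linear terms by (2). Dropping the other coordinates on the left gives
$$\Delta(u_j,dh)\le\Delta(x_j,h).$$
The mean of $\Delta(a,h)$ over $|h|=s$ is $c_p|a|^{p-2}s^2+o(s^2)$ as $s\to0$, where $c_p>0$ depends only on $p$ and the field. Together with $|d|\le\|T\|$, this gives (a).

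For (b), take $h=-x_j$. If $y=-\operatorname{Re}(dx_j/u_j)>0$, then
$$(1+y)^p-1-py\le(p-1)|x_j/u_j|^p\le p^3.$$
The left side increases with $y$ and is asymptotic to $p^4$ at $y=4L$. $\square$

### The real case of Theorem D

The function $M(1+s^p)-s+s^{p-1}$ has a minimum at $t$, so $t^{p-2}(pMt+p-1)=1$. Hence $1/(2p)\le t^{p-2}\le1/(p-1)$, and both $1-t$ and $1-M$ are $O(L)$. Substituting back gives $t^{p-2}=(1+O(L))/(2p)$. Therefore
$$M=\frac{t(1-t^{p-2})}{1+t^p}=1-\frac{\log(2ep)}p+O(L^2).$$
It remains to prove $v\ge M-O(L^2)$.

Let $Z^\pm$ have independent coordinates distributed as $Z(x_j,\pm u_j)$, and put $\Lambda=\mathbb E(\|Z^+\|^p+\|Z^-\|^p)$. By (4) and (7),
$$(v-M)\Lambda\ge\sum_j\big[\Psi(x_j,u_j)+\Psi(x_j,-u_j)\big]+\sum_jT_{jj}\big[C(x_j,u_j)-C(x_j,-u_j)\big],\tag{10}$$
where $C(x,u)$ is the covariance of $Z(x,u)$ and $JZ(x,u)$. The variance of $Z(x,u)$ is $g(x,u)_+$, so
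$$C(x,u)=\sigma|u|^{p-2}g(x,u)_+,\qquad\sigma=\frac{t^{1-p}+t^{p-1}}{t^{-1}+t}\le t^{2-p}.$$

*The first sum.* Its terms depend only on $|x_j|$ and $|u_j|$. For scalars $x,u\ge0$,
$$\Psi(x,u)+\Psi(x,-u)=\begin{cases}2Mu^p,&x<tu,\\ xu^{p-1}-ux^{p-1}+M(u^p-x^p),&tu\le x<u/t,\\ -2Mx^p,&x\ge u/t.\end{cases}$$
In each case this is at least $2M(u^p-x^p)-O(L)x^p$. So the first sum is at least $-O(L)$.

*The second sum.* Its $j$-th term vanishes if $|x_j|\ge|u_j|/t$. Otherwise it equals $2\sigma(t^{-1}-t)\vartheta_j|u_j|^p\,T_{jj}x_j/u_j$ for some $\vartheta_j\in[0,1]$. Since $t^{-p}\le p^2$, Lemma 5(b) shows that the second sum is at least $-O(L^2)t^{2-p}$.

*The size of $\Lambda$.* For scalars $x,u\ge0$, we have $Z(x,u)\ge u/t$ with probability at least $t^2/2$. Thus $\Lambda\ge t^{2-p}/2\ge(p-1)/2$.

Dividing (10) by $\Lambda$ gives $v\ge M-O(L^2)$. $\square$

### Proof of Theorem A(ii)

It suffices to treat finite $m$ with uniform constants. Put
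$$D=\min\{m,L^{-1/2}\}\ge2,\qquad K=(pD)^{1/p}.$$
Since $1/K=1-\log(pD)/p+O(L^2)$, we must show that $n_{\mathbb C}(p,m)=1/K+O(1/p)$.

**Upper bound.** Let $\eta=1/\log p$. On $X_{m-1}$, perturb a square-zero operator by a small diagonal:
$$T(a,f)=(0,\ a+\eta\omega f).$$
Pairing with $(0,1)$ gives $\|T\|\ge(1+\eta^q)^{1/q}\ge2^{-1/p}(1+\eta)$.

Fix $\zeta\in\mathbb T$ and $b_0\in(0,1]$, and put $b=b_0+\eta(1-\operatorname{Re}\zeta\omega)$. Young's inequality gives $|a||f|^{p-1}\le|a|^pb^{1-p}/p+b|f|^p$. Hence
$$\operatorname{Re}\zeta\Phi_T(a,f)\le\frac{|a|^p}p\int_{\Gamma_{m-1}} b^{1-p}+(b_0+\eta)\|f\|^p.$$
By Bernoulli's inequality,
$$b^{1-p}\le\frac{b_0^{1-p}}{1+(p-1)\eta(1-\operatorname{Re}\zeta\omega)}.$$
The function $(1+(p-1)\eta(1-\cos\theta))^{-1}$ has mean $O(\sqrt L)$ and total variation at most $2$ on the circle. Its average over any rotation of $\Gamma_{m-1}$ is therefore at most $C_0/D$, with $C_0$ absolute.

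Choose $b_0$ by $b_0^{p-1}=2C_0/(pD)$. Then $b_0=1/K+O(1/p)$ lies in $[\frac12,1]$, and the coefficient of $|a|^p$ above is at most $\frac12$. So $v(T)\le b_0+\eta$. Since $\eta(1-b_0)=O(1/p)$,
$$\frac{v(T)}{\|T\|}\le2^{1/p}\,\frac{b_0+\eta}{1+\eta}=\frac1K+O(1/p).$$

**Lower bound.** Let $\|T\|=1$. Conjugating by a diagonal isometry, we may assume that the norming pair has $x\ge0$. The set $I=\{j:u_j\neq0,\ x_j^p\le2|u_j|^p\}$ satisfies $\sum_I|u_j|^p\ge\frac12$. Choose $\zeta\in\mathbb T$ and a set of *active* indices as follows.

- If $D=m$, pick $j\in I$ with $|u_j|^p\ge1/(2m)$. Put $\zeta=|u_j|/u_j$, and let only $j$ be active.
- Otherwise choose $\zeta$ uniformly at random, and call $j\in I$ active if $|\arg(\zeta u_j)|\le\sqrt L$.

Let $\rho_j$ be the probability that $j$ is active. In both cases $\sum_j\rho_j|u_j|^p\ge1/(2\pi D)$. For active $j$, write $\zeta u_j=|u_j|e^{i\phi_j}$ with $|\phi_j|\le\sqrt L$. By symmetry, the mean of $e^{i\phi_j}$ given that $j$ is active is a real number $c\in[1-L/2,1]$. For $j\in I$ we have
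$$y_j:=\frac{x_j}{K|u_j|}\le e^{-L}\le c.$$

Given $\zeta$, define $Z$ with independent coordinates and mean $x$. For inactive $j$, let $Z_j=x_j$. For active $j$, let $Z_j$ equal $A_j=K\zeta u_j$ with probability $\frac14$ and $B_j=(4x_j-A_j)/3$ with probability $\frac34$. Then
$$\Big|\frac{B_j}{A_j}\Big|^2=\frac{(4y_j-1)^2+8y_j(1-\cos\phi_j)}9\le\frac{(4e^{-L}-1)^2+4L}9\le1-2L.$$
So $|B_j/A_j|^{p-1}=O(1/p)$. With $\lambda_j=|A_j|^p/4=pD|u_j|^p/4$, it follows that
$$\mathbb E|Z_j|^p=\lambda_j(1+O(1/p)),\qquad\overline{\mathbb EJZ_j}=\frac{\lambda_j}{A_j}(1+O(1/p)).$$

By (4), an active index contributes to $\zeta\,\mathbb E\Phi_T(Z)$ the amount
$$\zeta\big[(u_j-T_{jj}x_j)\overline{\mathbb EJZ_j}+T_{jj}\mathbb E|Z_j|^p\big]=\lambda_j\Big[\frac1K+d_j(e^{i\phi_j}-y_j)+O(1/p)\Big],$$
where $d_j=T_{jj}|u_j|/u_j$. Averaging over $\zeta$ multiplies this by $\rho_j$ and replaces $e^{i\phi_j}$ by $c$.

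We claim that $(c-y_j)\operatorname{Re}d_j\ge-O(1/p)$. If $x_j/|u_j|\le e^{-2L}$, then $|d_j|=O(1/p)$ by Lemma 5(a). Otherwise $0\le c-y_j=O(L)$, and $\operatorname{Re}d_j\ge-O(L)$ by Lemma 5(b). Since $L^2=O(1/p)$, the claim follows.

The inactive indices contribute $\sum\zeta u_jx_j^{p-1}$, which has modulus at most $1$. They add at most $1$ to $\|Z\|^p$. With $\Lambda=\sum_j\rho_j\lambda_j\ge p/(8\pi)$, we conclude that
$$v\big(\Lambda(1+O(1/p))+1\big)\ge\Lambda\big(1/K-O(1/p)\big)-1.$$
Hence $v\ge1/K-O(1/p)$. This proves Theorem A(ii), and its case $m=\infty$ completes Theorem D. $\square$

## References

1. D. Cabezas, A. M. Peralta, *Estimations of the numerical index of a JB\*-triple*, arXiv preprint, 2023.
2. R. Chiclana, *The numerical index of two-dimensional real $\ell_p$ spaces*, arXiv:2606.01675.
3. Colbrook, manuscript, as reported in [11]. It is not used in the proofs of Theorems A–D.
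4. J. Duncan, C. McGregor, J. Pryce, A. White, *The numerical index of a normed space*, J. London Math. Soc. (2) 2 (1970).
5. E. Ed-Dari, M. A. Khamsi, *The numerical index of the $L_p$ space*, Proc. Amer. Math. Soc. 134 (2006).
6. M. Jarnicki, P. Pflug, R. Zeinstra, *Geodesics for convex complex ellipsoids*, Ann. Scuola Norm. Sup. Pisa 20 (1993).
7. V. Kadets, M. Martín, R. Payá, *Recent progress and open questions on the numerical index of Banach spaces*, RACSAM 100 (2006); arXiv:math/0605781.
8. L. Lempert, *La métrique de Kobayashi et la représentation des domaines sur la boule*, Bull. Soc. Math. France 109 (1981).
9. M. Martín, J. Merí, M. Popov, *On the numerical radius of operators in Lebesgue spaces*, J. Funct. Anal. 261 (2011); arXiv:1011.4785.
10. M. Martín, J. Merí, M. Popov, B. Randrianantoanina, *Numerical index of absolute sums of Banach spaces*, J. Math. Anal. Appl. 375 (2011).
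11. M. A. Perelmuter, *A strict numerical-index bound for complex Lebesgue spaces*, arXiv:2611.39571.
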